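\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{{\it Remark}}
\newenvironment{pf}{\noindent{\it Proof.}}{$\Diamond$\par\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\dd}{{\rm d}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\al}{{\mathfrak A}}
\newcommand{\cg}{{\mathscr G}}

\begin{document}

\title{On the exact energy spectrum of Yang--Mills instantons\\ over ALF spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the energies of admissible Yang--Mills instantons over an arbitrary asymptotically locally flat (ALF) four-manifold, for every compact, simple, simply connected gauge group. With finitely many exceptions they are exactly the non-negative numbers congruent to a Chern--Simons invariant of the boundary at infinity, and every flat connection occurs at infinity. In particular Etesi's integrality theorem is false as stated, and we find the spaces on which its conclusion does hold.

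The number of exceptions cannot be bounded in terms of the topology and the asymptotic geometry. Over the multi-Taub--NUT spaces we compute the spectrum completely, for every such group and every holonomy.
\end{abstract}
\centerline{AMS Classification: Primary: 53C07; Secondary: 58D27, 81T13}
\centerline{Keywords: {\it ALF space; Yang--Mills instanton; Chern--Simons invariant}}

\section{Introduction}\label{one}

An {\it asymptotically locally flat} (ALF) space is a complete Riemannian four-manifold whose end resembles a family of circles of bounded length over a three dimensional cone. The flat $\R^3\times S^1$, the multi-Taub--NUT spaces and the $D_k$ spaces are hyper-K\"ahler examples. The Schwarzschild, Kerr and Taub-bolt spaces are only Ricci flat, and a general ALF metric obeys no field equation. Over a closed four-manifold the energy of an ${\rm SU}(2)$ instanton is an integer, and by Taubes \cite{tau1,tau2} all large integers occur. We look for the counterpart of these two facts over an ALF space.

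Etesi and Jardim \cite{ete-jar} showed that the energy of an ``admissible'' ${\rm SU}(2)$ instanton is congruent to a Chern--Simons invariant of the boundary $N$ at infinity. Etesi \cite[Theorem 3.2]{ete} then asserted that this energy is always an integer, and that the holonomy along the circles at infinity is trivial if the space is simply connected. Later work has concentrated on the hyper-K\"ahler case. Over multi-Taub--NUT spaces, Cherkis, Larra\'\i n-Hubach and Stern \cite{cls} found the asymptotics and the Dirac index of unitary instantons with generic holonomy, and Cherkis and Stern \cite{che-ste} obtained asymptotics without genericity. The ALF existence results known to us use special geometry, such as bows \cite{che,che-hur} or an explicit ansatz \cite{ete-sza,mos-tav}. For cylindrical ends, Duncan and Hambleton \cite{dun-ham} extended Taubes' construction under restrictions on the intersection form.

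Our results and their arrangement are as follows. Sect.~\ref{two} fixes the setting. In Sect.~\ref{three} we extend the congruence of \cite{ete-jar} to all compact, simple, simply connected groups $G$, assuming only a weak form of one of the two admissibility conditions.

Sect.~\ref{four} contains the main result, which is the converse: {\it over any ALF space, for any flat $G$-connection $\Gamma$ on $N$, every sufficiently large number congruent to the Chern--Simons invariant of $\Gamma$ is the energy of an admissible instanton with limit $\Gamma$ and holonomy group $G$} (Theorem \ref{main}). This determines the spectrum up to a finite set, and we show that this set can be arbitrarily large. If $N$ is a circle bundle over $S^2$ or $\R P^2$, it follows that {\it integrality holds precisely when $N\cong S^3$ or $N\cong S^2\times S^1$}. We also prove that on all the classical spaces the decay condition is sharp (Theorem \ref{halfline}).

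In Sect.~\ref{five} we find the entire spectrum over the multi-Taub--NUT space with $k$ centres, for every $G$ (Theorem \ref{tn}). For ${\rm SU}(2)$ it is
\[\left\{\frac{j(k-j)}{k}+n\ :\ j,n\in\Z,\ 0\leq j\leq\frac k2,\ n\geq0\right\}.\]
This section also gives an explicit counterexample to \cite[Theorem 3.2]{ete}, of energy $\frac12$. Sect.~\ref{six} states what remains open.

Cancelling the anti-self-dual curvature by many small instantons, and measuring the error by a Green's function norm, are ideas of Taubes \cite{tau3}; see also Donaldson \cite{don}. We remove the usual obstruction by starting from a connection with a large spectral gap on a compact set and showing that the gap survives the insertion of the instantons. No Fredholm theory at infinity is then needed, so $\Gamma$ can be arbitrary.

\section{Preliminaries on Yang--Mills theory over ALF spaces}\label{two}

Let $(M,g)$ be a connected, oriented, complete Riemannian four-manifold which is the union of a compact set and an end $N\times[1,\infty)$, with $N$ closed and connected. Extend the radial coordinate to a smooth function $r>0$ on $M$, less than $1$ off the end. Put $M_R=\{r\leq R\}$ and $W_R=\{r\geq R\}$.

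\begin{definition}\label{alf}
$(M,g)$ is an {\em ALF space} if
\begin{itemize}
\item[{\rm (a)}] on the end $g$ is uniformly equivalent to $g_0=\dd r^2+r^2h+h'$, where $h,h'$ are metrics on the summands, of ranks $2$ and $1$, of a splitting $TN=H\oplus H'$;
\item[{\rm (b)}] the curvature of $g$ is $O(r^{-3})$;
\item[{\rm (c)}] $|\dd r|\to1$ and $|r\nabla\dd r-\Pi|\to0$ at infinity, where at each point $\Pi$ is the orthogonal projection onto some $2$-plane in $\ker\dd r$.
\end{itemize}
\end{definition}

\begin{remark}\rm All the examples of the Introduction are included, with either orientation. In \cite{ete,ete-jar} $N$ is a circle bundle, $H'$ is tangent to the fibres, and $g=\dd r^2+g_r$ satisfies (a) and (b). Then (c) is automatic. Indeed, along radial geodesics $\sigma=r\nabla\dd r$ solves $\dot\sigma=\sigma-\sigma^2+O({\rm e}^{-t})$, where $t=\log r$. As it does not blow up, $\sigma$ is uniformly bounded, and by (a) so are the integrals of ${\rm tr}\,\sigma-2$ over intervals. Any limit of translates of $\sigma$ is a bounded solution of $\dot\sigma=\sigma-\sigma^2$ on $\R$. Its eigenvalues lie in $[0,1]$ and are non-decreasing. Hence its trace is identically $2$ and it is a constant projection.
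\end{remark}

Flow boxes for the line field $H'$ cover $W_R$ by finitely many pieces, each uniformly bi-Lipschitz to
\begin{equation}\label{box}
\{x\in{\mathscr C}:|x|\geq R\}\times(0,1),
\end{equation}
where ${\mathscr C}\subset\R^3$ is a circular cone. So the volume of unit balls is bounded below, and by (b) so is the injectivity radius \cite{cgt}. By (c) the hypersurfaces $\partial M_R$ are uniformly $C^{1,1}$. Thus local elliptic $L^p$ estimates hold with uniform constants. We write $\|\cdot\|_p$ for $L^p$ norms and $\Delta=\dd^*\dd$. Constants never depend on $R$.

\begin{lemma}\label{basic}
{\rm (i)} Functions $f$ on $W_R$ with $f/r\in L^2$ satisfy
\[\|f/r\|_2\leq C\|\dd f\|_2,\quad \|f\|_\infty\leq C(\|\dd f\|_2+\|\dd f\|_6),\quad \|f\|_4^2\leq C\|f\|_{L^2_1}\|\dd f\|_2 .\]
The first inequality also holds on $M$.

{\rm (ii)} $M$ has a minimal positive Green's function $\cg$. The norm
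\[\|f\|_*:=\sup_x\int_M\cg(x,y)|f(y)|\,\dd y\]
satisfies $\|f\|_*\leq C_S\|f\|_4$ for $f$ supported in $M_S$, and $\|r^{-5/2}\|_*<\infty$.
\end{lemma}

\begin{pf}
(i) The first inequality is Hardy's inequality along rays. It extends to $M$ by the Poincar\'e inequality on a compact set. On a piece (\ref{box}) let $\bar f$ be the average of $f$ over $(0,1)$. Then $\|\bar f\|_6\leq C\|\dd f\|_2$ by the three dimensional Sobolev inequality, and $\|f-\bar f\|_{L^p_1}\leq C\|\dd f\|_p$. Now use $L^6_1\subset L^\infty$, $L^2_1\subset L^4$ and $\|\bar f\|_4\leq\|\bar f\|_2^{1/4}\|\bar f\|_6^{3/4}$.

(ii) Hardy's inequality implies that $\cg$ exists. The first bound follows from the local estimate $\cg\leq C\,{\rm dist}^{-2}$ and the maximum principle. By (c), $\Delta r^{-1/2}=(\frac14+o(1))r^{-5/2}$. So $r^{-5/2}\leq8\Delta r^{-1/2}+f$ with $f$ bounded and compactly supported, and the maximum principle gives the second bound.
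\end{pf}

Throughout, $G$ is compact, simple and simply connected, so $G$-bundles over $M$ and $N$ are trivial. Let ${\rm SU}(2)\subset G$ be the subgroup of the highest root, and normalize the invariant product on $\g$ to be $-{\rm tr}(XY)$ on its Lie algebra. The {\it energy} and the {\it charge} of a connection $A$ are
\[e(A)=\frac1{8\pi^2}\|F_A\|_2^2,\qquad \kappa(A)=\frac1{8\pi^2}\int_M\langle F_A\wedge F_A\rangle .\]
An {\it instanton} is a smooth finite energy connection with $F_A^-=0$; it has $e(A)=\kappa(A)$. For $A=B+a$ we have
\begin{equation}\label{trans}
\langle F_A\wedge F_A\rangle-\langle F_B\wedge F_B\rangle=\dd\left\langle a\wedge\left(F_A+F_B-\tfrac13a\wedge a\right)\right\rangle .
\end{equation}
The Chern--Simons invariant $\tau_N\in\R/\Z$ of a connection on $N\cong\partial M_R$ is the charge over $M_R$ of any extension. On flat connections it is locally constant, so it takes a finite set of values ${\rm CS}(N,G)$. Flat connections on $N$ are also regarded as connections on the end.

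\begin{definition}\label{adm}
Let $A$ be a smooth connection over $M$.
\begin{itemize}
\item[{\rm (i)}] $A$ {\em decays rapidly} if $\sqrt R\,\|F_A\|_{L^2(W_R)}\to0$.
\item[{\rm (ii)}] $A$ is {\em admissible} if moreover there is a flat connection $\Gamma$ such that for every large $R$, in some gauge on $W_R$,
\[\|A-\Gamma\|_{L^2_{1,\Gamma}(W_R,\tilde g)}\leq c(g)\|F_A\|_{L^2(W_R)},\qquad\tilde g:=r^{-4}g.\]
\item[{\rm (iii)}] A flat connection $\Gamma$ is a {\em limit} of $A$ if there are $R_i\to\infty$ with $R_i\|F_A\|_{L^2(\partial M_{R_i})}\to0$ such that, in suitable gauges, $A|_{\partial M_{R_i}}\to\Gamma$ in $L^2(N,h+h')$.
\end{itemize}
\end{definition}

Parts (i) and (ii) are the rapid decay and weak holonomy conditions of \cite{ete,ete-jar}, where the Sobolev norms are likewise taken in $\tilde g$. Unless another metric is shown, our norms refer to $g$.

\section{The energy identity and a test for admissibility}\label{three}

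We begin with the necessary condition. Its proof is a compactness argument in the spirit of \cite{weh}, and uses only part (a) of Definition \ref{alf}.

\begin{theorem}\label{necessary}
An instanton $A$ with $\liminf_{R\to\infty}\sqrt R\,\|F_A\|_{L^2(W_R)}=0$ has a limit. If $\Gamma$ is a limit of an instanton $A$, then $e(A)\equiv\tau_N(\Gamma)$ mod $\Z$.
\end{theorem}

\begin{pf}
Averaging over suitable intervals $[R,2R]$ gives radii $R_i\to\infty$ with $R_i\|F_A\|_{L^2(\partial M_{R_i})}\to0$. For any such radii put $A_i=A|_{\partial M_{R_i}}$. By (a),
\[\|F_{A_i}\|_{L^2(N,h+h')}\leq CR_i\|F_A\|_{L^2(\partial M_{R_i})}\longrightarrow0 .\]
By Uhlenbeck's weak compactness theorem \cite{uhl} on the fixed three-manifold $N$, there are gauge transformations $\gamma_i$ such that a subsequence of $\gamma_i^*A_i$ converges weakly in $L^2_1$, hence strongly in $L^4$, to a smooth flat connection $\Gamma'$. By (\ref{trans}), $\tau_N(A_i)\to\tau_N(\Gamma')$. But $\tau_N(A_i)$ is congruent to the energy of $A$ on $M_{R_i}$, so $e(A)\equiv\tau_N(\Gamma')$. If also $A_i\to\Gamma$ in $L^2$, then the $\gamma_i$ are bounded in $L^2_1$, and a weak limit is a gauge equivalence between $\Gamma$ and $\Gamma'$.
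\end{pf}

The next lemma will show that the instantons we construct are admissible.

\begin{lemma}\label{test}
Suppose that $A$ decays rapidly and that $A=\Gamma+a$ near infinity, with $\Gamma$ flat and $a\in L^2_{1,\Gamma}\cap L^6_{1,\Gamma}$. Then $A$ is admissible and $\Gamma$ is a limit of $A$.
\end{lemma}

\begin{pf}
The norm of $a|_{\partial M_R}$ in $L^2(N,h+h')$ is at most $C\|a\|_{L^2(\partial M_R)}\leq C\|a\|_{L^2_1(W_R)}$. This tends to zero, so $\Gamma$ is a limit.

Next we find a Coulomb gauge on $W_R$. Let ${\mathscr Y}$ be the space of $\g$-valued $1$-forms in $L^2_{1,\Gamma}\cap L^6_{1,\Gamma}$ on $W_R$. Let ${\mathscr X}=\{\xi:\xi/r\in L^2,\ \dd_\Gamma\xi\in{\mathscr Y}\}$, with norm $\|\dd_\Gamma\xi\|_{\mathscr Y}$. Lemma \ref{basic} gives $\|[\xi,b]\|_{\mathscr Y}\leq C\|\xi\|_{\mathscr X}\|b\|_{\mathscr Y}$. For $b\in{\mathscr Y}$ let $\xi=Pb$ minimize $\|b-\dd_\Gamma\xi\|_2$ among sections with $\xi/r\in L^2$. It solves a Neumann problem. On balls of a fixed small radius $\Gamma$ is trivial and we may subtract constants from $\xi$. The local estimates therefore sum to
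\[\|\dd_\Gamma\xi\|_{\mathscr Y}\leq C(\|b\|_{\mathscr Y}+\|\dd_\Gamma\xi\|_2)\leq C'\|b\|_{\mathscr Y}.\]
Put $b={\rm e}^{-\xi}\dd_\Gamma{\rm e}^\xi+{\rm e}^{-\xi}a{\rm e}^\xi$. The $\xi$-derivative of $Pb$ at $(\xi,a)=(0,0)$ is the identity of ${\mathscr X}$, and $\|a\|_{\mathscr Y}\to0$ as $R\to\infty$. For large $R$ the implicit function theorem solves $Pb=0$. We obtain a gauge in which $b=A-\Gamma$ satisfies
\[\dd_\Gamma^*b=0,\qquad b(\nabla r)=0\ \mbox{ on }\partial W_R,\qquad\|b\|_{\mathscr Y}=o(1).\]

The Bochner formula with boundary, together with (b), (c) and Hardy's inequality, gives
\[\|\dd_\Gamma b\|_2^2\geq(1-o(1))\|\nabla b\|_2^2-\frac{1+o(1)}R\int_{\partial W_R}|b|^2 .\]
Put $Db=\nabla b+r^{-1}\dd r\otimes b$. Since ${\rm div}(r^{-1}\nabla r)=(1+o(1))r^{-2}$, integrating the divergence of $|b|^2r^{-1}\nabla r$ gives
\[\|Db\|_2^2=(1+o(1))\|\nabla b\|_2^2-\frac{1+o(1)}R\int_{\partial W_R}|b|^2 .\]
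Hence $\|Db\|_2^2\leq\|\dd_\Gamma b\|_2^2+o(1)\|\nabla b\|_2^2$. The alternation of $Db$ is $\dd_\Gamma b+r^{-1}\dd r\wedge b$ and its trace is $r^{-1}b(\nabla r)$. So $|b|/r$, and with it $|\nabla b|$, is pointwise at most $C(|Db|+|\dd_\Gamma b|)$. Consequently, for large $R$,
\[\|\nabla b\|_2+\|b/r\|_2\leq C\|\dd_\Gamma b\|_2\leq C\|F_A\|_{L^2(W_R)}+C\|b\wedge b\|_2 .\]
By Lemma \ref{basic} the last term is $o(1)\|\nabla b\|_2$ and can be absorbed. Finally the left side controls $\|b\|_{L^2_{1,\Gamma}(W_R,\tilde g)}$, because the $L^2$ norm of $2$-tensors is conformally invariant and the Levi-Civita connections of $g$ and $\tilde g$ differ by $O(1/r)$.
\end{pf}

\section{The converse of the energy identity}\label{four}

By a {\it background} we mean a smooth connection $B$ over $M$ with $F_B\in L^2\cap L^\infty$ and $|F_B^-|=O(r^{-3})$. We write ${\rm ad}$ for its adjoint bundle. The first lemma deforms a suitable background into an instanton, and the next two produce suitable backgrounds.

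\begin{lemma}\label{perturb}
There are $S,\delta,C>0$, depending only on $(M,g)$ and $G$, with the following property. Let $B$ be a background with $\|F_B^-\|_*\leq\delta$ and
\begin{equation}\label{gap}
\int_{M_S}|u|^2\leq\delta\left(\int_{M_{S+1}}|\nabla_Bu|^2+\sup_{M_{S+1}}|u|^2\right)
\end{equation}
for all $C^1$ sections $u$ of $\Lambda^-\otimes{\rm ad}$. Then there is an instanton $A=B+a$ with $e(A)=\kappa(B)$, $\|a\|_{L^2(M_{S+1})}\leq C\|F_B^-\|_*$ and
\begin{equation}\label{tail}
\|F_A\|^2_{L^2(W_{2R})}\leq\|F_B\|^2_{L^2(W_R)}+o(1/R).
\end{equation}
If $F_B^-$ has compact support, then $a\in L^2_{1,B}\cap L^6_{1,B}$. If $\Lambda^-$ is flat, then (\ref{gap}) can be omitted.
\end{lemma}

\begin{pf}
Let $\varepsilon=\|F_B^-\|_*$, which we may assume positive. We seek $a=\dd_B^*u$ with $u$ a section of $\Lambda^-\otimes{\rm ad}$. Then $B+a$ is self-dual exactly when $u$ solves, for $t=1$,
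\begin{equation}\label{eq}
Lu=-2t\left(F_B^-+(\dd_B^*u\wedge\dd_B^*u)^-\right),\qquad L:=2\dd_B^-\dd_B^*=\nabla_B^*\nabla_B+{\mathscr R}.
\end{equation}
The Weitzenb\"ock term obeys $|{\mathscr R}|\leq C(r^{-3}+|F_B^-|)$, and the summand $r^{-3}$ is absent if $\Lambda^-$ is flat. We first solve (\ref{eq}) on $M_R$, $R\geq S+2$, with $u=0$ on the boundary. Only constants marked $C_B$ or $\rho_B$ depend on $B$.

{\it The linear estimate.} Let $\cg_R\leq\cg$ be the Dirichlet Green's function of $M_R$, and $\|\cdot\|_{*,R}$ the corresponding norm. Put
\[[u]:=\sup|u|+\left\||\nabla_Bu|^2\right\|_{*,R}^{1/2}.\]
For $f=\nabla_B^*\nabla_Bu$ we have $\Delta|u|\leq|f|$ and $\frac12\Delta|u|^2+|\nabla_Bu|^2=\langle u,f\rangle$. Integrating these against $\cg_R$ gives $[u]\leq2\|f\|_{*,R}$. Since $\cg_R\geq\cg_{S+2}$ is bounded below on $M_{S+1}\times M_{S+1}$,
\begin{equation}\label{local}
\|\nabla_Bu\|_{L^2(M_{S+1})}\leq C_S[u].
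\end{equation}
So (\ref{gap}) yields $\|u\|_{L^4(M_S)}\leq C_S\delta^{1/4}[u]$, and Lemma \ref{basic} yields
\[\|{\mathscr R}u\|_{*,R}\leq\left(CS^{-1/2}+C_S\delta^{1/4}+C\delta\right)[u].\]
Choose $S$, and then $\delta$, so that the bracket is at most $\frac14$. Then $[u]\leq4\|Lu\|_{*,R}$. In particular the Dirichlet problem for $L$ is uniquely solvable. This was the only use of (\ref{gap}).

{\it Solution on $M_R$.} A solution of (\ref{eq}) with $t\in[0,1]$ has $[u]\leq8\varepsilon+C[u]^2$. For small $\delta$ this excludes $[u]=16\varepsilon$. Suppose that $[u]\leq16\varepsilon$ and let $m=\sup|\nabla_Bu|$. As $F_B$ is bounded, there is $\rho_B>0$ such that on balls of radius $\rho\leq\rho_B$, rescaled to unit size, the metric, the boundary and $B$ (in a Coulomb gauge) are nearly flat. The $L^p$ estimates with $p>4$ give
\[m\leq C\left(\rho\sup|\nabla_B^*\nabla_Bu|+\rho^{-1}\sup|u|\right)\leq C\left(\rho m^2+\rho C_B+\delta/\rho\right).\]
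Either $m\leq\sqrt\delta/\rho_B$, or we can take $\rho=\sqrt\delta/m$ and obtain $m\leq C\sqrt\delta\,m+C_B$. For small $\delta$ it follows that $m\leq C_B$ in both cases. Applying $L^{-1}$ turns (\ref{eq}) into $u=tT(u)$, where $T$ is a compact map on the $C^1$ sections vanishing on $\partial M_R$. No solution lies on the boundary of the open set $\{[u]<16\varepsilon,\ m<C_B+1\}$. By Leray--Schauder theory there is a solution in this set for $t=1$.

{\it The limit $R\to\infty$.} Pairing (\ref{eq}) with $u$ gives
\[\|\nabla_Bu\|_2^2\leq C\delta\|\nabla_Bu\|_2^2+C_B\|r^{-2}\|_2\|u/r\|_2 .\]
As $r^{-2}\in L^2(M)$, Hardy's inequality shows that $\|\nabla_Bu\|_2\leq C_B$. A subsequence of our solutions converges in $C^1_{\rm loc}$ to a smooth solution on $M$. Thus $A=B+a$ is self-dual, $a\in L^2\cap L^\infty$, and (\ref{local}) gives the bound on $M_{S+1}$. Where $F_B^-=0$ we have the elliptic system $\dd_B^*a=0$, $\dd_B^-a=-(a\wedge a)^-$. Its local estimates give the assertion on $L^2_{1,B}\cap L^6_{1,B}$.

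Finally let $\chi$ be a cutoff equal to $1$ on $M_R$ and to $0$ on $W_{2R}$. By (\ref{trans}),
\[\left|\int\chi^2\left(|F_A|^2-\langle F_B\wedge F_B\rangle\right)\right|\leq\frac CR\int_{W_R}\chi\left(|a||F_A|+|a||F_B|+|a|^3\right).\]
This shows first that $F_A\in L^2$, and then that the right side is $o(1/R)$. Hence $e(A)=\kappa(B)$. The same bound therefore holds with $1-\chi^2$ in place of $\chi^2$, which gives (\ref{tail}).
\end{pf}

The following is a version of Taubes' grafting construction \cite{tau3}.

\begin{lemma}\label{graft}
Let $B$ be a background, $\psi$ a continuous section of $\Lambda^-\otimes{\rm ad}$ supported in the interior of $M_{R_1}$, and $\varepsilon>0$. For every sufficiently large integer $n$ there is a background $B'$ with $\kappa(B')=\kappa(B)+n$ such that, in a gauge defined off a finite set, $B'=B$ on $W_{R_1}$ and
\[\|B'-B\|_1<\varepsilon,\qquad\|F_{B'}^--F_B^-+\psi\|_4<\varepsilon .\]
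If $\psi=0$, then every $n\geq0$ is allowed.
\end{lemma}

\begin{pf}
{\it One ball.} Identify ${\rm Im}\,\HH$ with $\mathfrak{su}(2)\subset\g$. On $\HH$ put $\rho=|x|$, $q=x/\rho$ and $\vartheta=q^{-1}\dd q$. The constant form
\[\omega_0=\dd\bar x\wedge\dd x=2\rho\,\dd\rho\wedge\vartheta-\rho^2\vartheta\wedge\vartheta\]
is anti-self-dual, and each of its two summands has anti-self-dual part $\frac12\omega_0$. Thus for a function $\varphi(\rho)$, in the flat metric,
\[F_{\varphi\vartheta}^-=\frac{\rho\varphi'+2\varphi(1-\varphi)}{4\rho^2}\,\omega_0 .\]
Given $c>0$ and a small $s>0$, let $\varphi_0=cs^4/(cs^4+\rho^2)$. Then $\varphi_0\vartheta$ is the basic instanton, of charge one, in the singular gauge. For $\varphi=\varphi_0-c\rho^2$ we find
\begin{equation}\label{model}
F^-_{\varphi\vartheta}=\left(-c+c\varphi_0-\tfrac12c^2\rho^2\right)\omega_0,\qquad|F_{\varphi\vartheta}|\leq C(1+\varphi_0/\rho^2).
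\end{equation}
On the shell $s-s^2\leq\rho\leq s$ we have $\varphi=O(s^3)$. So we can cut $\varphi$ off to zero across this shell, keeping $F_{\varphi\vartheta}$ bounded there.

On a ball of radius $s$ in $M_{R_1}$ take oriented normal coordinates and a radial gauge, so that $|B|\leq C\rho$. Put
\[B'=\chi B+\varphi\vartheta,\]
where $\chi$ is a fixed cutoff function of $\rho^2/(cs^4)$, zero near $0$ and one on $[1,\infty)$. Near the centre the gauge transformation $q^{-1}$ turns $B'$ into the smooth form $(\varphi-1)\rho^{-2}\,{\rm Im}(\dd x\,\bar x)$. So $B'$ is a background. Apply (\ref{trans}) on the punctured ball. The only boundary term is at the centre, and it is that of the basic instanton. Hence $\kappa(B')=\kappa(B)+1$.

The metric is Euclidean up to $O(\rho^2)$, the cross term $[\chi B\wedge\varphi\vartheta]$ is $O(|\varphi|)$, and $F_{\chi B}-F_B$ is bounded and supported where $\varphi_0\geq\frac12$. By (\ref{model}), $F_{B'}^--F_B^-+c\omega_0$ is therefore $O(\varphi_0+s^2)$ for $\rho\leq s-s^2$. It is $O(1)$ on the shell. Integrating over the ball,
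\begin{equation}\label{ball}
\int|F_{B'}^--F_B^-+c\omega_0|^4\leq Cs^5,\qquad\int|B'-B|\leq Cs^5 .
\end{equation}
For given $B$ the constants are uniform in the centre, the frames and bounded $c$. Taking $c=1$ and $s$ small, $n$ times over, settles the case $\psi=0$. So it remains to treat a general $\psi$ for one value of $n$.

{\it Many balls.} Let ${\mathscr O}_x\subset\Lambda_x^-\otimes{\rm ad}_x$ consist of the images of $\omega_0$ under all choices of frames. It spans, because $\Lambda^-\otimes\g$ is an irreducible ${\rm SO}(4)\times G$-module, and its average is zero. Hence the convex cone it generates is the whole fibre. Using local frames and a partition of unity, we write $\psi$ as a finite sum of terms $c\,\omega$. Here $c\geq0$ is continuous and supported in the interior of $M_{R_1}$, and $\omega$ is a local section of ${\mathscr O}$.

We remove these terms one after another. At each stage $c\,\omega$ is bounded, and is continuous off the finite set $\Sigma$ of earlier centres. Choose a compact $Z\subset\{c>0\}\setminus\Sigma$ outside which $c\,\omega$ has small $L^4$ norm. By Vitali's theorem, finitely many disjoint balls with centres in $Z$ and radii $s_j\leq s_0$ cover $Z$ up to a set of small measure. Modify the connection in each of them, using the values of $c$ and $\omega$ at the centre. Now $c\,\omega$ is uniformly continuous near $Z$, and $\sum s_j^5\leq Cs_0$. By (\ref{ball}), both errors at this stage can be made as small as we wish.
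\end{pf}

\begin{lemma}\label{rigid}
There are a connection $B_*$ over $M_{S+1}$ and $\varepsilon_*>0$ with the following property. If a smooth connection $B$ satisfies $\|B-B_*\|_{L^1(M_{S+1})}<2\varepsilon_*$ in a gauge defined off a finite set, then $B$ satisfies (\ref{gap}) and has holonomy group $G$.
\end{lemma}

\begin{pf}
Fix a connection form $\beta$ with compact support in the unit ball of $\R^4$ and holonomy group $G$. A sum of non-flat Abelian forms supported in disjoint balls, with values spanning $\g$, will do. It has no non-zero parallel sections with values in $\R^3\otimes\g$, so $\|u\|_2\leq C\|\nabla_\beta u\|_2$ on the unit ball.

Take a maximal $2s$-separated set $\{x_j\}\subset M_S$. Let $B_*$ be a rescaled copy of $\beta$ on the ball of radius $s$ about each $x_j$, and trivial elsewhere. For small $s$, sections of $\Lambda^-\otimes{\rm ad}$ satisfy $\|u\|_2\leq Cs\|\nabla_{B_*}u\|_2$ on each ball. The Poincar\'e inequality for $|u|$ extends this to the balls of radius $2s$, which cover $M_S$ with bounded overlap. Hence
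\begin{equation}\label{gap2}
\int_{M_S}|u|^2\leq Cs^2\int_{M_{S+1}}|\nabla_{B_*}u|^2 .
\end{equation}
Fix $s$ with $Cs^2<\delta$.

Let $B_i\to B_*$ in $L^1$, in gauges defined off finite sets. Let $u_i$ be $C^1$ sections, for the bundle carrying $B_i$, with $\sup|u_i|\leq1$ and $\|\nabla_{B_i}u_i\|_2\leq1$. Then $\nabla_{B_*}u_i-\nabla_{B_i}u_i\to0$ in $L^1$. Points are removable for bounded $L^1_1$ sections, so $u_i$ is bounded in $L^1_{1,B_*}\cap L^\infty$. A subsequence converges in $L^2$ to some $u$ with
\begin{equation}\label{lsc}
\|\nabla_{B_*}u\|_2\leq\liminf\|\nabla_{B_i}u_i\|_2 .
\end{equation}
If every $B_i$ violates (\ref{gap}), take violating sections $u_i$ for which the bracket in (\ref{gap}) equals $1$. Then $\int_{M_S}|u|^2\geq\delta$ and $\|\nabla_{B_*}u\|_2\leq1$, contradicting (\ref{gap2}).

Suppose instead that no $B_i$ has holonomy group $G$. On the ball of radius $s$ about $x_1$ the holonomy group of $B_i$ is a proper connected subgroup. It preserves a non-zero proper subspace of $\g$: its Lie algebra, or any line if it is trivial. This gives a $B_i$-parallel, trace-free, symmetric endomorphism of ${\rm ad}$ of unit norm. The argument for (\ref{lsc}) gives such an endomorphism for $B_*$. This is impossible, since $G$ acts irreducibly on $\g$.
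\end{pf}

We can now determine the spectrum.

\begin{theorem}\label{main}
Let $(M,g)$ be an ALF space and $G$ a compact, simple, simply connected Lie group. There is $e_0=e_0(M,g,G)$ with the following property. For every flat $G$-connection $\Gamma$ on $N$ and every $e\geq e_0$ with $e\equiv\tau_N(\Gamma)$ mod $\Z$, there is an admissible instanton with energy $e$, limit $\Gamma$ and holonomy group $G$.

Consequently the set of energies of admissible instantons is obtained from
\[\{e\geq0\ :\ e\ {\rm mod}\ \Z\in{\rm CS}(N,G)\}\]
by deleting at most finitely many elements. The same is true for rapidly decaying instantons.
\end{theorem}

\begin{pf}
Choose $\delta_*\leq\delta$ so small that $\|F_B^-\|_*<\delta_*$ implies $\|a\|_{L^1(M_{S+1})}<\varepsilon_*$ in Lemma \ref{perturb}. Call a background $B$ {\it good} if $\|F_B^-\|_*<\delta_*$ and, in a gauge defined off a finite set, $\|B-B_*\|_{L^1(M_{S+1})}<\varepsilon_*$. We have three facts.
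\begin{itemize}
\item[(1)] By Lemmas \ref{perturb} and \ref{rigid}, a good $B$ deforms into an instanton with energy $\kappa(B)$ and holonomy group $G$.
\item[(2)] By Lemmas \ref{graft} and \ref{basic}, a good $B$ can be changed on a compact set into a good background of charge $\kappa(B)+1$.
\item[(3)] Every background $B$ agrees near infinity with a good one. To see this, first change $B$ on a compact set so that $B=B_*$ on $M_{S+1}$. By Lemma \ref{basic} there is a compactly supported cutoff $\chi$ with $\|(1-\chi)F_B^-\|_*<\delta_*/2$. Now apply Lemma \ref{graft} with $\psi=\chi F_B^-$.
\end{itemize}
By (3) there is a good $B$ equal to $\Gamma$ near infinity, and then $\kappa(B)\equiv\tau_N(\Gamma)$. By (1) and (2) we obtain instantons of all energies $\kappa(B)+n$, $n\geq0$. They decay rapidly by (\ref{tail}). By Lemma \ref{test} they are admissible with limit $\Gamma$.

If $\Gamma'$ is flat and $C^1$-close to $\Gamma$, interpolate from $\Gamma$ to $\Gamma'$ on a fixed collar in the region where $B=\Gamma$. The result is good, and its charge is less than $\kappa(B)+1$. Since the space of flat connections modulo gauge is compact, one $e_0$ serves for all $\Gamma$. The last assertions follow from Theorem \ref{necessary} and the finiteness of ${\rm CS}(N,G)$.
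\end{pf}

\begin{remark}\rm 1. All admissible instantons have integer energy if and only if ${\rm CS}(N,G)=\{0\}$. An orientable circle bundle over $S^2$ or $\R P^2$ is $S^2\times S^1$, $\R P^3\#\R P^3$ or $S^3/\pi$ with $\pi\subset{\rm SU}(2)$ finite. The basic instanton descends to $\R\times S^3/\pi$ and shows that the inclusion of $\pi$ has Chern--Simons invariant $\pm1/|\pi|$. Invariants add under connected sum, and flat connections on $S^2\times S^1$ extend flatly over $B^3\times S^1$. So for these $N$, integrality holds exactly when $N\cong S^3$ or $S^2\times S^1$. Even then the assertion on holonomy in \cite{ete} can fail: over the simply connected Schwarzschild space every holonomy occurs.

2. The finite set can be arbitrarily large, with $M$ and the metric near infinity fixed. Let $M$ be the plane bundle of degree $k\geq2$ over $S^2$, with radial coordinate $s$ and standard connection form $\eta$. Put
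\[g=\dd s^2+\varrho(s)^2g_{S^2}+f(s)^2\eta^2 .\]
Here $0<f\leq1$ for $s>0$ and $\varrho\geq\max(s,\Lambda)$. Near $0$ we take $f=s$ and $\varrho$ constant, and for large $s$ we take $f=1$ and $\varrho=s$. The holonomy along a circle $\{s=R\}$ in a fibre plane $D$ lies within distance $\int_D|F_A|$ of the identity, and
\[\left(\int_D|F_A|\right)^2\leq\frac{4\pi}\Lambda\int_D\varrho^2|F_A|^2 .\]
Integrate over $S^2$. If a limit of $A$ has holonomy $\gamma$ along the fibres, we obtain $\|F_A\|_2^2\geq\Lambda\,{\rm dist}(1,\gamma)^2$. A non-integer energy requires $\gamma\neq1$, while $\gamma^k=1$. So the least non-integer admissible energy tends to infinity with $\Lambda$.
\end{remark}

We next show that the decay rate is sharp. Call the end {\it standard} (cf.\ \cite{biq-gau}) if $|g-g_0|=O(1/r)$ and the model has the following form. We have $h'=\eta^2$ for a $1$-form $\eta$ defined up to sign, and $h$ descends to a metric of curvature one on the local leaf spaces of $H'$. Its area form $\nu$, with sign fixed by $\dd r\wedge\eta\wedge\nu>0$, satisfies $\dd\eta=\ell\nu$ for a constant $\ell$. All the examples of the Introduction have standard ends.

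\begin{theorem}\label{halfline}
Over an ALF space with a standard end, every sufficiently large real number is the energy of an instanton with holonomy group $G$ for which $\sqrt R\,\|F_A\|_{L^2(W_R)}$ is bounded.
\end{theorem}

\begin{pf}
The Levi-Civita connection of the local leaf spaces defines an ${\rm SO}(3)$-connection on $H\oplus H'$. Since $N$ is spin, it lifts to a connection $\Theta$ with group ${\rm SU}(2)\subset G$. Its curvature is $\nu\,\xi$, where $\xi\neq0$ is a parallel section of ${\rm ad}$ defined up to the same sign as $\eta$ and $\nu$. On the end put
\[B_t=\Theta+\left(t-\frac{1+\ell t}r\right)\eta\,\xi,\qquad F_{B_t}=(1+\ell t)\left(\nu+r^{-2}\dd r\wedge\eta\right)\xi+O(r^{-3}).\]
The leading term is $g_0$-self-dual and of size $r^{-2}$. So the $B_t$ extend to a family of backgrounds, and by (\ref{trans})
\[\kappa(B_t)=\kappa(B_0)+\frac{|\xi|^2}{8\pi^2}(2t+\ell t^2)\int_N\eta\wedge\nu .\]
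This function is strictly monotone and unbounded on some open half-line $I$.

Let ${\mathscr K}$ be the set of charges of good backgrounds which agree near infinity with some $B_t$, $t\in I$. By facts (2) and (3), ${\mathscr K}+1\subset{\mathscr K}$ and ${\mathscr K}$ maps onto $\R/\Z$. Moreover ${\mathscr K}$ is open. Indeed, adding $B_{t'}-B_t$ far out with a fixed cutoff changes $F^-$ by $O(|t'-t|r^{-3})$ and the charge by $\kappa(B_{t'})-\kappa(B_t)$. The increasing open sets ${\mathscr K}-n$ cover $[0,1]$, so ${\mathscr K}$ contains all large numbers. Now use fact (1) and (\ref{tail}).
\end{pf}

\section{The case of the multi-Taub--NUT spaces}\label{five}

Let $p_1,\dots,p_k\in\R^3$ be distinct, $k\geq1$. Up to scale the multi-Taub--NUT metric is
\[g=V\dd x^2+V^{-1}\eta^2,\qquad V=1+\sum_{\sigma=1}^k\frac1{2|x-p_\sigma|},\qquad\dd\eta=*\dd V .\]
Here $\eta$ is a connection form of period $2\pi$, $*$ is the star operator of $\R^3$, and $r=|x|$ near infinity. We orient $M$ so that the K\"ahler forms $\dd x_i\wedge\eta+V{*\dd x_i}$ span $\Lambda^-$, which is then flat.

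Let $\mathfrak t\subset\g$ be a Cartan subalgebra and $Q=\{v\in\mathfrak t:\exp2\pi v=1\}$ the coroot lattice. It is an even lattice. Let $\alpha_i$, $i\geq1$, be the simple roots and $\theta$ the highest root, so that $|\theta^\vee|^2=2$. The space of conjugacy classes of $G$ is isometric, under $\exp$, to $2\pi\al$, where
\[\al=\{\zeta\in\mathfrak t:\alpha_i(\zeta)\geq0,\ \theta(\zeta)\leq1\}.\]
A connection on a fibre is gauge equivalent to $\dd+\xi\eta$ for a unique $\xi\in\al$, which we call its {\it parameter}. The fibre generates $\pi_1(N)\cong\Z_k$. So the flat connections on $N$ are the connections $\Gamma_\lambda$ of parameter $\lambda/k$, where $\lambda\in Q\cap k\al$. Put
\[n(\lambda):=\max_{\zeta\in\al}\langle\lambda,\zeta\rangle .\]

\begin{lemma}\label{lower}
An instanton $A$ with limit $\Gamma_\lambda$ has $e(A)\geq n(\lambda)-|\lambda|^2/(2k)$.
\end{lemma}

\begin{pf}
Write $F_A=\sum E_i(\dd x_i\wedge\eta-V{*\dd x_i})$. Let $\nabla_i$ be the derivative along the horizontal lift of $\partial_i$. Let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ on a fibre, with measure $\eta/2\pi$. The definition of the energy and the horizontal part of the Bianchi identity read
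\begin{equation}\label{bianchi}
2\pi e(A)=\int_{\R^3}V\|E\|^2,\qquad\sum_i\left(V\nabla_iE_i+2(\partial_iV)E_i\right)=0 .
\end{equation}
If two connections on a fibre differ by $\phi\,\eta$, their holonomies are at distance at most $2\pi\|\phi\|$. So their parameters differ by at most $\|\phi\|$. Let $\xi(x)$ be the parameter of $A$ over $x$, fix $\zeta\in\al$, and put $w=\frac12|\xi-\zeta|^2$. Then $w$ is locally Lipschitz and $|\dd w|\leq C\|E\|$. With $\triangle=\sum\partial_i^2$, we claim that
\begin{equation}\label{super}
\triangle(Vw)\leq V\|E\|^2
\end{equation}
as distributions on $\R^3\setminus\{p_1,\dots,p_k\}$.

Fix $x_0$ and a gauge over $x_0$ in which $A$ is $\dd+\xi(x_0)\eta$. Extend this gauge by parallel transport along the horizontal lifts of rays from $x_0$, and use these lifts to identify the nearby fibres. Let $\Phi(x)\eta$ be the connection form on the fibre over $x$. Along the $i$-th coordinate line through $x_0$ we have $\partial_i\Phi=E_i$ and $\partial_i^2\Phi=\nabla_iE_i$. The smooth function $\tilde w=\frac12\|\Phi-\zeta\|^2$ satisfies $\tilde w\geq w$, with equality at $x_0$. At $x_0$, by (\ref{bianchi}),
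\[\triangle(V\tilde w)=V\|E\|^2+\sum_i\left(\Phi-\zeta,\ V\nabla_iE_i+2(\partial_iV)E_i\right)=V\|E\|^2 .\]
Thus (\ref{super}) holds in the barrier sense, and hence as distributions.

Integrate (\ref{super}) over the ball $|x|\leq R_i$ minus small balls about the $p_\sigma$, with $R_i$ as in Definition \ref{adm}(iii). At $p_\sigma$ the fibres shrink, so $w\to\frac12|\zeta|^2$, while $\dd w$ stays bounded. Each centre therefore contributes the flux $\pi|\zeta|^2$. On the spheres $|x|=R_i$ we have $\xi\to\lambda/k$ in the mean, and $\int\|E\|\leq CR_i\|F_A\|_{L^2(\partial M_{R_i})}\to0$. So the outer flux tends to $-\pi k|\lambda/k-\zeta|^2$. We conclude that
\[e(A)\geq\frac k2\left(|\zeta|^2-|\lambda/k-\zeta|^2\right)=\langle\lambda,\zeta\rangle-\frac{|\lambda|^2}{2k}\]
for every $\zeta\in\al$.
\end{pf}

The next proof adapts the standard argument which describes the weights of an integrable highest weight module \cite[\S11.2]{kac}.

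\begin{lemma}\label{lattice}
Let $\lambda\in Q\cap k\al$ and let $n\geq n(\lambda)$ be an integer. There are $v_1,\dots,v_k\in Q$ with $\sum v_\sigma=\lambda$ and $\frac12\sum|v_\sigma|^2\leq n$.
\end{lemma}

\begin{pf}
Pairing with the vertices of $\al$ shows that $n\geq0$ and $n\theta^\vee-\lambda=\sum_{i\geq1}n_i\alpha_i^\vee$ with integers $n_i\geq0$. Put $\alpha_0=-\theta$ and $n_0=n$, so that $\lambda=-\sum_{i\geq0}n_i\alpha_i^\vee$. Consider the tuples of integers $0\leq m_i\leq n_i$ for which there are $v_\sigma\in Q$ with
\[\mu:=\sum v_\sigma=-\sum_{i\geq0}m_i\alpha_i^\vee,\qquad\tfrac12\sum|v_\sigma|^2\leq m_0 .\]
The zero tuple is one of them. Take a maximal one and suppose that $\mu\neq\lambda$. Since $0<|\mu-\lambda|^2=\sum(n_i-m_i)\langle\alpha_i^\vee,\mu-\lambda\rangle$, some $i$ has $m_i<n_i$ and $\alpha_i(\mu)>\alpha_i(\lambda)$. If $i\geq1$, then $\alpha_i(\mu)>0$, so $\alpha_i(v_\sigma)\geq1$ for some $\sigma$. If $i=0$, then $\alpha_0(\mu)>-k$, so $\alpha_0(v_\sigma)\geq0$ for some $\sigma$. Replacing this $v_\sigma$ by $v_\sigma-\alpha_i^\vee$ changes $\frac12|v_\sigma|^2$ by $\frac12|\alpha_i^\vee|^2(1-\alpha_i(v_\sigma))$. The change is at most $0$ in the first case and at most $1$ in the second. So $m_i$ can be raised by one, a contradiction.
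\end{pf}

\begin{theorem}\label{tn}
Over the multi-Taub--NUT space with $k$ centres, the energies of the $G$-instantons with limit $\Gamma_\lambda$ are exactly the numbers
\[n-\frac{|\lambda|^2}{2k},\qquad n\in\Z,\quad n\geq\max_{\zeta\in\al}\langle\lambda,\zeta\rangle .\]
Each is attained by an admissible instanton. The union of these sets over $\lambda\in Q\cap k\al$ is the spectrum of admissible instantons, and also that of rapidly decaying instantons.
\end{theorem}

\begin{pf}
We use the well-known Abelian solutions \cite{rub,wit,cls}. Given $v_\sigma\in Q$ with sum $\lambda$, put
\begin{equation}\label{abelian}
U=\frac\lambda k+\sum_\sigma\frac{v_\sigma}{2|x-p_\sigma|},\qquad B=\frac UV\,\eta-\omega_U .
\end{equation}
Here $\omega_U$ is a torus connection over $\R^3\setminus\{p_\sigma\}$ with curvature $*\dd U$, which exists because $v_\sigma\in Q$. Then $B$ is self-dual, with $E_i=\partial_i(U/V)$. Near $p_\sigma$ a gauge transformation replaces $U$ by the smooth function $U-v_\sigma V$. The form $\eta/V$ is smooth on $M$, being dual to the generator of the circle action. So $B$ is smooth.

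The function $U'=U-\lambda V/k$ is harmonic and $O(r^{-2})$ near infinity. Integrating radially from infinity, we write $*\dd U'=\dd\omega'$ with $\omega'=O(r^{-2})$. The connection $B-(U'\eta/V-\omega')$ is flat with parameter $\lambda/k$. Hence
\begin{equation}\label{decay}
|B-\Gamma_\lambda|=O(r^{-2}),\qquad|\nabla(B-\Gamma_\lambda)|+|F_B|=O(r^{-3}).
\end{equation}
Integrating $\triangle(|U'|^2/2V)=V|\dd(U/V)|^2$ gives
\[e(B)=\frac12\sum|v_\sigma-\lambda/k|^2=\frac12\sum|v_\sigma|^2-\frac{|\lambda|^2}{2k}.\]
In particular $\tau_N(\Gamma_\lambda)\equiv-|\lambda|^2/(2k)$. By Theorem \ref{necessary} and Lemma \ref{lower}, only the stated energies can occur.

Conversely, given $n\geq n(\lambda)$, choose $v_\sigma$ by Lemma \ref{lattice}. Raise the charge of $B$ by the non-negative integer $n-\frac12\sum|v_\sigma|^2$, using Lemma \ref{graft} with $\psi=0$. As $\Lambda^-$ is flat, Lemma \ref{perturb} gives an instanton of energy $n-|\lambda|^2/(2k)$. By (\ref{tail}), (\ref{decay}) and Lemma \ref{test} it is admissible with limit $\Gamma_\lambda$. The last assertion follows from Theorem \ref{necessary}.
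\end{pf}

\begin{remark}\rm 1. For ${\rm SU}(2)$ we have $\lambda=j\theta^\vee$ with $0\leq j\leq k/2$, and $n(\lambda)=j$. This gives the formula in the Introduction. For unitary groups and generic holonomy, the congruence and the lower bound can also be read off from the index formula of \cite{cls}. The condition $n\geq n(\lambda)$ is the dominance order on affine coweights, which is familiar from instantons over ALE spaces and orbifolds \cite{nak,bra-fin}.

2. Take $G={\rm SU}(2)$, $k=2$, $v_1=\theta^\vee$ and $v_2=0$ in (\ref{abelian}). This instanton has energy $\frac12$ and holonomy $-1$ at infinity, although $M$ is simply connected. It is admissible, even in a single gauge: by (\ref{decay}), and because $U'$ has non-zero dipole moment, both sides of the inequality in Definition \ref{adm}(ii) are of order $R^{-3/2}$. It contradicts both assertions of \cite[Theorem 3.2]{ete}, and also the ${\rm U}(2)$ version \cite[Theorem 4.1]{ete}. The proof there applies Stokes' theorem to the Chern--Simons form across the surface added at infinity. This omits a boundary term at that surface, which is $\tau_N(\Gamma)$.
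\end{remark}

\section{Conclusion and outlook}\label{six}

Over every ALF space the Chern--Simons congruence is the only constraint on large admissible energies. At the borderline decay rate, on standard ends, no constraint on large energies remains. Small energies depend on the interior metric, as the second Remark after Theorem \ref{main} shows, so the finite exceptional set cannot be removed from the general statement.

We have computed this set only for the multi-Taub--NUT spaces, in the orientation of Sect.~\ref{five}. The $D_k$ spaces are the natural next case. There $\Lambda^-$ is again flat, so Lemmas \ref{perturb} and \ref{graft} reduce the problem to finding the least energy in each residue class. Our lower bound uses the circle action, however, and does not apply to them.

\end{document}
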